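\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BUC}{\mathrm{BUC}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Elastic contact of Weierstrass profiles without scale separation}
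\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the frictionless contact of an elastic half-plane with a rigid Weierstrass profile of fractal dimension $D$ and frequency ratio $\gamma$. Treating successive scales as separated, Ciavarella, Demelio, Barber, and Jang predicted in 2000 that the contact set has dimension $2-D$, and that the contact area of the profile truncated at level $K$ is proportional to the load and to $\gamma^{(1-D)K}$. We prove these predictions for the exact contact problem, the second one up to constant factors. Our results hold for all $D\in(1,2)$, all phases, and an open set of ratios that contains every rational $\gamma>1$ and every sufficiently large $\gamma$. We show that the limiting contact pressure is comparable to the $(2-D)$-dimensional Hausdorff measure on the contact set, with constants independent of the load. For rational ratios, the results extend to analytic generators and to multidirectional Weierstrass surfaces.
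\end{abstract}

\maketitle

\section{Introduction}

An elastic half-space that is pressed without friction against a rigid surface of height $h:\R^d\to\R$ is described by the complementarity conditions
\begin{equation}\label{eq:intro}
u\geq h,\qquad p=P+(-\Delta)^{1/2}u\geq 0,\qquad p\,(u-h)=0\qquad\text{in }\R^d.
\end{equation}
Here $u$ is the deformed elastic surface, $p$ is the contact pressure in units of half the plane strain modulus, and the load $P>0$ is the mean value of $p$. The cases $d=1$ and $d=2$ correspond to plane strain and to three-dimensional bodies. We refer to \cite{Johnson} for the mechanics and to \cite{Silvestre} for the analysis of this obstacle problem. On a rough surface, the contact set $\{u=h\}$ occupies a small fraction of the nominal area. Since the work of Archard~\cite{Archard}, proportionality of this fraction to the load has served as an explanation of the laws of friction for elastic bodies. For random surfaces, it was derived from models of independent asperities \cite{BGT,GW} and from Persson's diffusion approximation \cite{Persson}. For numerical studies, see, e.g., \cite{BCC,HPMR}.

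The standard deterministic model of a rough surface is the Weierstrass profile
\begin{equation}\label{eq:W}
h(x)=\sum_{k=0}^\infty\gamma^{-kH}\cos\big(2\pi(\gamma^kx+\theta_k)\big),\qquad \gamma>1,\quad 0<H<1,
\end{equation}
whose graph has box dimension $D=2-H$. Ciavarella, Demelio, Barber, and Jang~\cite{CDBJ} showed that its contact set contains no interval. They then applied Westergaard's solution for a single sinusoid~\cite{Westergaard} recursively, using the pressure on one level as the local mean load for the next. For the contact fraction $A_K$ of the series truncated at a large level $K$, and for the contact set $\Gamma$ of the full series, this led them to predict
\begin{equation}\label{eq:prediction}
A_K\propto P\gamma^{(1-D)K},\qquad \dim\Gamma=2-D.
\end{equation}
The approach was later extended to plasticity \cite{GaoBower} and adhesion \cite{ACD}. However, the recursion presupposes that the scales separate, i.e., that $\gamma\to\infty$. For fixed $\gamma$ it commits an error on every level, and a fixed relative error per level would change the exponents in \eqref{eq:prediction}. The ratios used in practice, such as $\gamma=3/2$ in \cite{MB}, are not large, and direct computations at moderate ratios give larger contact areas than the recursion \cite{CMD}. To our knowledge, \eqref{eq:prediction} has not been proved for any pair $(\gamma,D)$.

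We establish \eqref{eq:prediction} for the exact problem \eqref{eq:intro}, for all $D\in(1,2)$, all phases $\theta_k$, and an open set of ratios containing all rational and all sufficiently large $\gamma$ (Theorem~\ref{thm:W}). More precisely, we prove
\begin{equation}\label{eq:results}
A_K\asymp\min\{1,P\gamma^{(1-D)K}\},\qquad p(E)\asymp\cH^{2-D}(\Gamma\cap E),
\end{equation}
where $\cH^s$ denotes Hausdorff measure and the implied constants depend only on $\gamma$ and $D$. The first relation holds for all loads above a threshold that is exponentially small in $K$. The second holds for every load and every Borel set $E$. Thus Archard's law survives in the fractal limit, with area replaced by Hausdorff measure. For rational $\gamma$, the same is true for every analytic generator in place of the cosine, unless the profile itself is analytic (Theorem~\ref{thm:dichotomy}). For multidirectional Weierstrass surfaces over $\R^d$, the contact set has dimension $d-1+H$ (Theorem~\ref{thm:surface}). We prove the lower bounds on $A_K$ and $\Gamma$ for every real $\gamma>1$. Our proof of the upper bounds leaves out a bounded, nowhere dense set of irrational ratios.

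The lower bounds follow from the comparison principle. The difficulty with the upper bounds is that many contact spots might carry almost no load. We distinguish two kinds of spots on each scale $r$. Spots with a load of order $r^{d-1+H}$ are counted by force balance. Near all other spots the elastic surface is almost flat, so that contact can only occur where $h$ is almost maximal. If such summits are sparse, we obtain a contracting recursion for the number of spots. No comparison with a single-scale contact problem is needed.

Sparsity of summits has precedents in dynamics. Gao and Shen~\cite{GaoShen} proved that maximizing measures of analytic functions over analytic expanding circle maps have zero entropy, unless the function is cohomologous to a constant. Their proof rests on a transversality property of the kind found by Ren and Shen~\cite{RenShen} for Weierstrass-type functions. A subexponential covering bound for the near-maxima of Weierstrass-type functions with a fixed analytic generator is contained in the recent preprint \cite[Lemma~7.2]{Dim}, where it is also obtained by an entropy argument. Our Theorem~\ref{thm:zero} is a statement of this type, and we claim no priority for the underlying mechanism. We give a self-contained proof in the form we need, in which the generator may change from level to level.

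Section~\ref{sec:problems} introduces multiscale profiles and the associated contact problems. In Section~\ref{sec:contact}, we derive the area law and the description of the limiting pressure from a geometric condition on the summits. Section~\ref{sec:summits} provides the estimates by which this condition is verified, and Section~\ref{sec:applications} contains the resulting theorems for Weierstrass profiles and surfaces.

\section{Multiscale contact problems}\label{sec:problems}

\subsection{Multiscale profiles}
Let $d\geq1$, $\gamma>1$, and $H\in(0,1)$, and put
\[
\lambda=\gamma^{-H},\qquad \sigma=d-1+H,\qquad \Lambda=(-\Delta)^{1/2}.
\]
Balls $B(x,r)$ are closed, $Q_t=[-t,t]^d$, and $[\,\cdot\,]_H$ is the H\"older seminorm of exponent $H$. Given generators $g_k:\R^d\to\R$ with $\|g_k\|_{C^2}\leq M_0$, we define the profiles
\begin{equation}\label{eq:profile}
h_K(x)=\sum_{k=0}^K\lambda^kg_k(\gamma^kx),\quad K\in\N_0\cup\{\infty\},\qquad h=h_\infty .
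\end{equation}
Since $\lambda<1<\lambda\gamma$, summation of geometric series gives $M=M(d,\gamma,H,M_0)\geq1$ such that
\begin{equation}\label{eq:M}
[h_K]_H\leq M,\qquad \|h-h_K\|_\infty\leq M\lambda^K,\qquad \|\Lambda h_K\|_\infty\leq M\gamma^{(1-H)K},
\end{equation}
where the last estimate concerns finite $K$.

\begin{example}[Weierstrass profiles]\label{ex:W}
For $d=1$ and $g_k(x)=\cos(2\pi(x+\theta_k))$ with arbitrary $\theta_k\in\R$, we obtain \eqref{eq:W}. Other amplitudes and base wavelengths reduce to this case by rescaling.
\end{example}

\begin{example}[Analytic generators]\label{ex:analytic}
Let $d=1$ and $g_k=g$ for all $k$, where $g$ is real analytic and $1$-periodic.
\end{example}

\begin{example}[Weierstrass surfaces, cf.~\cite{AB}]\label{ex:surface}
Let $m_1,\dots,m_J\in\Z^d\setminus\{0\}$ be pairwise non-parallel, let $a_1,\dots,a_J\neq0$, and set
\[
g_k(x)=\sum_{\nu=1}^Ja_\nu\cos\big(2\pi(m_\nu\cdot x+\theta_{k,\nu})\big)
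\]
with arbitrary phases $\theta_{k,\nu}$.
\end{example}

\subsection{The elastic half-space}
Let $\BUC$ denote the space of bounded, uniformly continuous functions on $\R^d$. On smooth functions with bounded derivatives,
\begin{equation}\label{eq:Lambda}
\Lambda w(x)=c_d\int_{\R^d}\frac{2w(x)-w(x+z)-w(x-z)}{|z|^{d+1}}\,dz,\qquad c_d>0.
\end{equation}
For $\varphi\in C_c^\infty(\R^d)$ we have $|\Lambda\varphi(x)|\leq C(1+|x|)^{-d-1}$ and $\int\Lambda\varphi=0$. Hence $\Lambda v$ is defined as a distribution for each $v\in\BUC$. The even Poisson extension $\tilde v(x,y)=e^{-|y|\Lambda}v(x)$ satisfies
\begin{equation}\label{eq:extension}
-\Delta\tilde v=2\,\Lambda v\otimes\delta_0\qquad\text{in }\R^{d+1}.
\end{equation}
For a constant $P$, the following three properties are therefore equivalent:
\begin{equation}\label{eq:super}
P+\Lambda v\geq0;\qquad e^{-t\Lambda}v\leq v+tP\ \text{ for all }t>0;\qquad \tilde v-P|y|\ \text{ is superharmonic}.
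\end{equation}

\begin{problem}[Contact problem]\label{prob:contact}
Given $f\in\BUC$ and $P>0$, find $u\in\BUC$ such that $u\geq f$ and $p=P+\Lambda u$ is a nonnegative Radon measure with $\supp p\subset\{u=f\}$.
\end{problem}

For a solution and $\varphi\in C_c^\infty(\R^d)$, the integral $\int\varphi(x/t)\,dp$ differs from $Pt^d\int\varphi$ by at most $t^{d-1}\|u\|_\infty\|\Lambda\varphi\|_{L^1}$. Approximating the indicator function of $Q_1$ from above and below, we find
\begin{equation}\label{eq:balance}
\lim_{t\to\infty}p(Q_t)/|Q_t|=P.
\end{equation}

The next proposition collects standard properties of obstacle problems, cf.~\cite{Silvestre}. Its last assertion is an inequality of Lewy--Stampacchia type \cite{LS}. We include the proof because our obstacles neither decay nor need to be periodic.

\begin{prop}\label{prop:wellposed}
Problem~\ref{prob:contact} has a unique solution $u$. Solutions $u,u'$ for obstacles $f,f'$ and the same load satisfy $\|u-u'\|_\infty\leq\|f-f'\|_\infty$. Moreover, $[u]_H\leq[f]_H$ and $p\leq P+\|\Lambda f\|_\infty$ whenever the right-hand sides are finite.
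\end{prop}

\begin{proof}
Let $\cS$ be the set of all $v\in\BUC$ that satisfy $v\geq f$ and \eqref{eq:super}. It contains the constant $\sup f$. Let $u$ be the pointwise infimum of $\cS$. If $v\in\cS$, then $v(\cdot+z)+\|f(\cdot+z)-f\|_\infty\in\cS$. Thus $u$ inherits the modulus of continuity of $f$. The second condition in \eqref{eq:super} passes to the infimum, so that $u\in\cS$.

Suppose that $u(x_0)>f(x_0)$. Let $U=\tilde u-P|y|$, and let $U'\leq U$ be its harmonic replacement in a ball $B\subset\R^{d+1}$ centered at $(x_0,0)$. If $B$ is small, then $v=U'(\cdot,0)$ satisfies $f\leq v\leq u$. The minimum principle for the bounded superharmonic function $U'+P|y|$ in each half-space gives $V:=\tilde v-P|y|\leq U'$, with equality for $y=0$. Hence $V$ satisfies the super-mean-value inequality at the points of this hyperplane, and $v\in\cS$. It follows that $v=u$ and $U=V\leq U'\leq U$. So $U$ is harmonic inside $B$, and $x_0\notin\supp p$. This shows that $u$ is a solution.

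Any other solution $u^*$ belongs to $\cS$, so that $u^*\geq u$. For $\eta\in(0,1)$ put $w=u^*-(1-\eta)u-\eta\sup f$. On $\{w>0\}$ we have $u^*>f$, and thus $\Lambda w\leq-\eta P$. Suppose that $\sup w>0$. By uniform continuity, a sufficiently fine mollification $w_1$ then satisfies $\Lambda w_1(x_n)\leq-\eta P$ along a sequence with $w_1(x_n)\to\sup w_1$. But \eqref{eq:Lambda} and Fatou's lemma give $\liminf\Lambda w_1(x_n)\geq0$. Hence $w\leq0$, and $\eta\to0$ yields $u^*=u$.

Since $u'+\|f-f'\|_\infty\in\cS$, we have $u\leq u'+\|f-f'\|_\infty$, and the stability estimate follows by symmetry. Finally, $e^{-t\Lambda}u+t\|\Lambda f\|_\infty\in\cS$ for $t>0$. Therefore $(u-e^{-t\Lambda}u)/t\leq\|\Lambda f\|_\infty$, and we let $t\to0$.
\end{proof}

\subsection{Level-$K$ contact problems}
For $K\in\N_0\cup\{\infty\}$, let $u_K$ be the solution of Problem~\ref{prob:contact} with obstacle $h_K$, let $p_K$ be its pressure, and let $\Gamma_K=\{u_K=h_K\}$ be its contact set. We omit the index for $K=\infty$. Proposition~\ref{prop:wellposed} and \eqref{eq:M} give
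\begin{equation}\label{eq:uK}
[u_K]_H\leq M,\qquad\|u-u_K\|_\infty\leq M\lambda^K
\end{equation}
for every load. In particular, $p_K\to p$ weakly as Radon measures. The lower and upper contact fractions on level $K<\infty$ are
\[
A_K^-=\liminf_{t\to\infty}\frac{|\Gamma_K\cap Q_t|}{|Q_t|},\qquad
A_K^+=\limsup_{t\to\infty}\frac{|\Gamma_K\cap Q_t|}{|Q_t|}.
\]
If $h_K$ is periodic, both equal the contact fraction of one period.

\section{Fractal contact}\label{sec:contact}

In this section $\gamma>1$ is any real number. The constants $c,C>0$ never depend on $P$ or $K$.

\subsection{Lower bounds}

\begin{prop}\label{prop:lower}
There is $C=C(d,H,M)$ such that
\[
p(E)\leq C\,\cH^\sigma(\Gamma\cap E),\qquad A_K^-\geq\frac{P}{P+M\gamma^{(1-H)K}}
\]
for all Borel sets $E\subset\R^d$, all $K\in\N_0$, and all $P>0$.
\end{prop}

\begin{proof}
Fix a nonnegative $\varphi\in C_c^\infty(\R^d)$ with $\varphi=1$ on $B(0,1)$. Testing $p$ with $\varphi((\cdot-x)/r)$ and using \eqref{eq:uK} and $H<1$, we get
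\[
p(B(x,r))\leq Pr^d\!\int\varphi\,dz+r^{d-1}\!\int\big(u(x+rz)-u(x)\big)\Lambda\varphi(z)\,dz\leq C(Pr^d+r^\sigma).
\]
This is at most $2Cr^\sigma$ as soon as $Pr^{1-H}\leq1$. Since $p$ is carried by $\Gamma$, summation over arbitrarily fine covers of $\Gamma\cap E$ proves the first estimate. The measure $p_K$ is carried by $\Gamma_K$ and has a density bounded by $P+M\gamma^{(1-H)K}$. So the second estimate follows from \eqref{eq:balance}.
\end{proof}

\begin{rem}
The H\"older exponent alone does not give a matching upper bound. Let $E\subset\R$ be the periodic extension of the middle-third Cantor set, and let $\nu$ be its natural measure with unit mass per period. The periodic solution of $\Lambda u=\nu-1$ is H\"older continuous with exponent $\log2/\log3$. Take $H<\log2/\log3$ and a smooth $1$-periodic function $g\leq0$ with zero set $E$. Then $f(x)=u(x)+\sum_k3^{-kH}g(3^kx)$ has H\"older exponent exactly $H$. As $3E\subset E$, its contact set for $P=1$ is $E$, which has dimension larger than $H$.
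\end{rem}

\subsection{Weakly loaded contact and summits}
Where the pressure is small, the elastic surface is almost flat.

\begin{lem}\label{lem:flat}
For each $\eta>0$ there are $R\geq1$ and $\delta>0$, depending only on $\eta,d,H,M$, with the following property. If $v\in\BUC$, $[v]_H\leq M$, and $\Lambda v$ is a measure with $|\Lambda v|(B(x,Rr))\leq\delta r^\sigma$, then $\osc_{B(x,r)}v\leq\eta r^H$.
\end{lem}

\begin{proof}
Passing to $r^{-H}(v(x+r\,\cdot)-v(x))$, we may assume $x=0$, $r=1$, and $v(0)=0$. If the assertion fails, there are such functions $v_n$ with $|\Lambda v_n|(B(0,n))\leq1/n$ and $\osc_{B(0,1)}v_n>\eta$. Since $\|e^{-t\Lambda}v_n-v_n\|_\infty\leq CMt^H$, the extensions $\tilde v_n$ are uniformly $H$-H\"older continuous on $\R^{d+1}$. A subsequence converges locally uniformly, and its limit is harmonic in $\R^{d+1}$ by \eqref{eq:extension}. The limit grows sublinearly and is therefore constant. This contradicts the lower bound on the oscillation.
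\end{proof}

A flat surface can touch the profile only near its local maxima. This suggests the following condition, which involves neither the load nor the solution.

\begin{defn}[Sparse summits]\label{def:sparse}
The profile $h$ has \emph{sparse summits with gain $\varepsilon>0$} if there are $R_0\geq1$, $\rho\in(0,1)$, and $\tau>0$ such that, for all $x_0\in\R^d$ and $r\in(0,1]$, the set
\[
\Sigma(x_0,r)=\Big\{x\in B(x_0,r)\;\Big|\;h(x)\geq\max_{B(x_0,R_0r)}h-\tau r^H\Big\}
\]
can be covered by at most $\rho^{\varepsilon-\sigma}$ balls of radius $\rho r$.
\end{defn}

For the rest of this section we assume this condition, and constants depend only on $d,\gamma,H,M,\varepsilon,R_0,\rho,\tau$. For a bounded set $E$, let $\cov(E,r)$ be the least number of balls of radius $r$ that cover $E$, and let $E^r$ be the closed $r$-neighborhood of $E$. We set $\gamma^{-\infty}=0$.

\begin{lem}\label{lem:recursion}
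There are constants $c_1,c_2,R,C>0$ such that
\begin{equation}\label{eq:recursion}
(\rho r)^\sigma\cov(E,\rho r)\leq\rho^\varepsilon r^\sigma\cov(E,r)+C\,p_K(E^{Rr})
\end{equation}
holds for all $K\in\N_0\cup\{\infty\}$, all bounded $E\subset\Gamma_K$, and all $r>0$ with
\[
c_1\gamma^{-K}\leq r\leq r_0:=\min\{1,c_2P^{-1/(1-H)}\}.
\]
\end{lem}

\begin{proof}
Let $c_1=(4M/\tau)^{1/H}$, so that $\|h-h_K\|_\infty\leq\tau r^H/4$. Call $x\in E$ \emph{flat} if the oscillation of $u_K$ on $B(x,(R_0+1)r)$ is at most $\tau r^H/2$. If $x\in B(x_0,r)$ is flat and $x'\in B(x_0,R_0r)$, then
\[
h(x')\leq u_K(x')+\tfrac14\tau r^H\leq u_K(x)+\tfrac34\tau r^H=h_K(x)+\tfrac34\tau r^H\leq h(x)+\tau r^H.
\]
Hence $x\in\Sigma(x_0,r)$. Applying this to each ball of an optimal cover of $E$, we cover all flat points by at most $\rho^{\varepsilon-\sigma}\cov(E,r)$ balls of radius $\rho r$.

By Lemma~\ref{lem:flat} and \eqref{eq:uK}, there are constants $R,\delta$ such that every other point $x\in E$ satisfies
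\[
\delta r^\sigma<|\Lambda u_K|(B(x,Rr))\leq p_K(B(x,Rr))+P|B(x,Rr)|.
\]
We choose $c_2$ so small that the last term is at most $\delta r^\sigma/2$ for $r\leq r_0$. Take a maximal $r$-separated set $Z$ of non-flat points. The balls $B(x,Rr)$, $x\in Z$, have bounded overlap, and each has $p_K$-measure at least $\delta r^\sigma/2$. Thus $\#Z\leq Cr^{-\sigma}p_K(E^{Rr})$. The non-flat points are covered by $(3/\rho)^d\,\#Z$ balls of radius $\rho r$, and \eqref{eq:recursion} follows.
\end{proof}

\subsection{The area law and the limiting pressure}
Iterating \eqref{eq:recursion} gives upper bounds that match Proposition~\ref{prop:lower}.

\begin{thm}\label{thm:main}
Let $h$ have sparse summits with gain $\varepsilon$. Then there are $c,C>0$ such that the following holds for every load $P>0$.
\begin{enumerate}
\item[(a)] For every Borel set $E\subset\R^d$,
\begin{equation}\label{eq:measure}
c\,\cH^\sigma(\Gamma\cap E)\leq p(E)\leq C\,\cH^\sigma(\Gamma\cap E).
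\end{equation}
If $E$ is compact and $p(E)>0$, then $\Gamma\cap E$ has Hausdorff and box dimension $\sigma$. For all sufficiently large $t$, we have $cP|Q_t|\leq\cH^\sigma(\Gamma\cap Q_t)\leq CP|Q_t|$.
\item[(b)] For every $K\in\N_0$,
\begin{equation}\label{eq:area}
c\min\big\{1,P\gamma^{-(1-H)K}\big\}\leq A_K^-\leq A_K^+\leq C\min\big\{1,(P+\gamma^{-\varepsilon K})\gamma^{-(1-H)K}\big\}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Put $r_n=\rho^nr_0$ and $a_n=r_n^\sigma\cov(E,r_n)$ for a bounded set $E\subset\Gamma_K$. As long as $r_n\geq c_1\gamma^{-K}$, Lemma~\ref{lem:recursion} states that
\begin{equation}\label{eq:an}
a_{n+1}\leq\rho^\varepsilon a_n+C\,p_K(E^{Rr_n}).
\end{equation}

(a) Let $K=\infty$ and let $E\subset\Gamma$ be compact. Then \eqref{eq:an} holds for all $n$, and $p(E^{Rr_n})\to p(E)$. Therefore
\[
\limsup_{n\to\infty}a_n\leq\frac{C}{1-\rho^\varepsilon}\,p(E).
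\]
Consequently, $\cH^\sigma(E)\leq Cp(E)$, and $E$ has upper box dimension at most $\sigma$. The restriction of $\cH^\sigma$ to $\Gamma$ is thus locally finite, hence inner regular, and the estimate extends to Borel subsets of $\Gamma$. Together with Proposition~\ref{prop:lower}, this proves \eqref{eq:measure} and the statement on dimensions. The last statement follows from \eqref{eq:balance} after adjusting the constants.

(b) Only the upper bound remains to be shown. Let $E=\Gamma_K\cap Q_t$ with $t\geq1$. Then
\[
a_0\leq Cr_0^{H-1}|Q_t|\leq C(1+P)|Q_t|.
\]
Let $n\geq0$ be the first index with $r_n<c_1\gamma^{-K}$. From \eqref{eq:an} we get
\[
a_n\leq C\rho^{\varepsilon n}(1+P)|Q_t|+C\,p_K(Q_{t+R}).
\]
If $r_0=1$, then $\rho^{\varepsilon n}=r_n^\varepsilon\leq C\gamma^{-\varepsilon K}$. If $r_0<1$, then $P>c_2^{1-H}$. In both cases, $\rho^{\varepsilon n}(1+P)\leq C(P+\gamma^{-\varepsilon K})$. Since
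\[
|E|\leq Cr_n^{1-H}a_n\leq C\gamma^{-(1-H)K}a_n,
\]
the claim follows from \eqref{eq:balance} and $A_K^+\leq1$.
\end{proof}

\section{Summit estimates}\label{sec:summits}

\subsection{A hierarchy of cells}
Let $\cF$ be a nonempty family of profiles \eqref{eq:profile} on $\R$ with common parameters $\gamma,H,M_0$. We put $\ell=\gamma/(\gamma-1)$ and define the cells of level $k\in\N_0$ by
\[
I_{k,j}=\gamma^{-k}[j,j+\ell],\qquad j\in\Z.
\]
The \emph{parent} of $I_{k+1,j}$ is $I_{k,\lfloor j/\gamma\rfloor}$. As $1+\ell/\gamma=\ell$, each cell is contained in its parent. A cell has at most $\gamma+1$ children. For $h\in\cF$, we describe the profile on a cell by
\[
f_{k,j}(t)=\lambda^{-k}\Big(h\big(\gamma^{-k}(j+t)\big)-\max_{I_{k,j}}h\Big)\leq0,\qquad t\in[0,\ell].
\]

A descendant $I'$ of a cell $I$ is called \emph{high in $I$} if
\[
\max_{I'}h\geq\max_Ih-\lambda^{k'},
\]
where $k'$ is the level of $I'$. Let $N(L)$ be the largest number of high descendants of generation $L$, taken over all cells and all $h\in\cF$. Considering a point where $h$ is close to its supremum shows that $N(L)\geq1$. If $I''$ is high in $I$ and $I'$ is an intermediate ancestor, then $I'$ is high in $I$ and $I''$ is high in $I'$. Hence $N(L+L')\leq N(L)N(L')$, and we may define
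\begin{equation}\label{eq:kappa}
\kappa(\cF)=\lim_{L\to\infty}\frac{\log N(L)}{L\log\gamma}=\inf_{L\geq1}\frac{\log N(L)}{L\log\gamma}\geq0.
\end{equation}

In any dimension, it is enough to count summits along a family of parallel lines.

\begin{lem}\label{lem:lines}
Let $h$ be a profile on $\R^d$ and $v\in\R^d\setminus\{0\}$. Assume that all functions $t\mapsto h(x+tv)$, $x\in\R^d$, belong to $\cF$, and let $0<\varepsilon<H-\kappa(\cF)$. Then $h$ has sparse summits with gain $\varepsilon$, and $R_0,\rho,\tau$ depend only on $\cF,v,\varepsilon,d,M$.
\end{lem}

\begin{proof}
For $L\geq1$, set $R_0=2+|v|\ell\gamma$, $\tau=\lambda^L/2$, and $\eta=(2M)^{-1/H}\gamma^{-L}$. Given $x_0$ and $r\in(0,1]$, let $\gamma^{-k-1}<r\leq\gamma^{-k}$. Choose at most $C\gamma^{(d-1)L}$ lines parallel to $v$ such that each point of $B(x_0,r)$ is within distance $\eta r$ of one of them.

Let $x\in\Sigma(x_0,r)$, and let $x_1+tv$ be a point within distance $\eta r$ of $x$ on one of these lines, $x_1+\R v$. As $M\eta^H=\tau$ and $r^H\leq\lambda^k$, we have
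\[
h(x_1+tv)\geq\max_{B(x_0,R_0r)}h-\lambda^{k+L}.
\]
Take a cell $I'\ni t$ of level $k+L$, and let $I$ be its ancestor of level $k$. Then $x_1+Iv\subset B(x_0,R_0r)$, so that $I'$ is high in $I$ for the restriction of $h$ to this line. On each line, $t$ ranges over an interval of length at most $4r/|v|$, and so only a bounded number of cells $I$ occur.

Consequently, $\Sigma(x_0,r)$ is covered by $C\gamma^{(d-1)L}N(L)$ balls of radius $\rho r$, where $\rho=R_0\gamma^{-L}$ and $C$ does not depend on $L$. Since $d-1+\kappa(\cF)<\sigma-\varepsilon$, for large $L$ we have $\rho<1$ and this number is at most $\rho^{\varepsilon-\sigma}$.
\end{proof}

\subsection{Rational ratios}
In this subsection $\gamma=b/q$ with coprime integers $b>q\geq1$. The Bohr coefficients of an almost periodic function $f$ are denoted by
\[
\hat f(\xi)=\lim_{t\to\infty}\frac1{2t}\int_{-t}^tf(x)e^{-2\pi\mathrm{i}\xi x}\,dx.
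\]
We assume that there are $w,M_1,c_0>0$ and integers $m\geq1$, $k_0\geq0$ such that every $h\in\cF$ has the following properties.
\begin{enumerate}
\item[(A)] Its generators are $1$-periodic and extend holomorphically to the strip $|\operatorname{Im}z|<w$, where they are bounded by $M_1$.
\item[(R)] $|\hat h(m\gamma^k)|\geq c_0\lambda^k$ for all $k\geq k_0$.
\end{enumerate}

We shall compare two cells on which the fine terms of $h$ agree and the coarse terms do not. The difference of the coarse terms has the form
\begin{equation}\label{eq:G}
G(y)=\lambda^{-k}\Big(h_{k-1}\big(\gamma^{-k}(y+y_0+z)\big)-h_{k-1}\big(\gamma^{-k}(y+y_0)\big)\Big),\qquad y_0\in\R,\quad z\in\Z\setminus b\Z.
\end{equation}
The next lemma is a uniform transversality property in the spirit of \cite{GaoShen,RenShen}.

\begin{lem}\label{lem:transversal}
There are integers $k_1\geq1$ and $s\geq2$, and for each $\eta>0$ a number $\mu(\eta)>0$, such that
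\[
\max_{1\leq\nu\leq s}|G(y_\nu)-G(y_1)|\geq\mu(\eta)
\]
for every function \eqref{eq:G} with $h\in\cF$ and $k\geq k_1$, and all $y_1,\dots,y_s\in[0,\ell]$ with mutual distances at least $\eta$.
\end{lem}

\begin{proof}
Fix $n$ with $2^{n-1}>m$, and set $k_1=k_0+n$ and $\xi=m\gamma^{-n}$. Some prime divides $b$ to a higher power than it divides $z$. Its valuation $\operatorname{val}$ satisfies
\[
\operatorname{val}(mq^nz)<n-1+\operatorname{val}(b)\leq n\operatorname{val}(b).
\]
Hence $\xi z=mq^nz/b^n$ is not an integer, and $|e^{2\pi\mathrm{i}\xi z}-1|\geq4b^{-n}$. The term of index $i$ in \eqref{eq:profile} has frequencies in $\gamma^i\Z$. For $i\geq k$ this set does not contain $m\gamma^{k-n}$, because $b^n>m$. Therefore (R) gives
\[
|\hat G(\xi)|=\lambda^{-k}\,|\hat h(m\gamma^{k-n})|\,|e^{2\pi\mathrm{i}\xi z}-1|\geq4c_0(\lambda b)^{-n}.
\]
So $\sup_\R|G'|\geq2\pi\xi|\hat G(\xi)|$ is bounded below by a positive constant.

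Let $\cK$ be the closure of the set of all these derivatives $G'$ in the supremum norm on the strip $|\operatorname{Im}y|\leq w/2$. We have just seen that $0\notin\cK$. Moreover,
\[
G'(y)=\sum_{i=1}^k(\lambda\gamma)^{-i}(\varphi_i'-\psi_i')(\gamma^{-i}y),
\]
where $\varphi_i,\psi_i$ are real translates of generators. By (A), periodicity, and Montel's theorem, $\varphi_i'$ and $\psi_i'$ range over a fixed relatively compact set in this norm. As $\lambda\gamma>1$, it follows that $\cK$ is compact.

By Hurwitz's theorem, there is thus an $s\geq2$ such that each member of $\cK$ has at most $s-2$ zeros in $[0,\ell]$. By Rolle's theorem, none of their primitives takes the same value at $s$ distinct points of $[0,\ell]$. The assertion now follows from compactness of $\cK$ and of the set of admissible tuples $(y_1,\dots,y_s)$.
\end{proof}

As a consequence, two cells with the same fine terms and many summits in the same places must also share their last coarse terms.

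\begin{lem}\label{lem:rigid}
For each $\eta>0$ and each integer $T\geq1$, the following holds for all sufficiently large integers $F$. Let $h\in\cF$, $k\geq F$, and $j\equiv j'\pmod{q^F}$. Suppose that there are $s$ intervals in $[0,\ell]$, at mutual distances at least $\eta$, each of which contains a point with $f_{k,j}\geq-\lambda^F$ and a point with $f_{k,j'}\geq-\lambda^F$. Then $j\equiv j'\pmod{b^T}$.
\end{lem}

\begin{proof}
Let $F\geq k_1+T$ be so large that $(2+4M)\lambda^F<\mu(\eta\gamma^{-T})$. Both functions are nonpositive. So in each of the intervals, $f_{k,j}-f_{k,j'}$ is at least $-\lambda^F$ at one point and at most $\lambda^F$ at another. By continuity, the intervals contain points $t_1,\dots,t_s$ with
\begin{equation}\label{eq:ties}
|f_{k,j}(t_\nu)-f_{k,j'}(t_\nu)|\leq\lambda^F.
\end{equation}

Suppose that $j-j'=b^az$ with $0\leq a<T$ and $z\notin b\Z$. For $k-a\leq i\leq k+F$, the number $\gamma^{i-k}(j-j')$ is an integer. The terms with these indices therefore cancel in $f_{k,j}-f_{k,j'}$. By \eqref{eq:M}, the terms with $i>k+F$ contribute at most $2M\lambda^F$. The terms with $i<k-a$ add up to $\lambda^{-a}G(\gamma^{-a}t)$, where $G$ is given by \eqref{eq:G} with $(k,y_0,z)$ replaced by $(k-a,\gamma^{-a}j',q^az)$. Note that $q^az\notin b\Z$. The two maxima in the definition of $f_{k,j}$ and $f_{k,j'}$ contribute a constant. Thus \eqref{eq:ties} implies
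\[
|G(\gamma^{-a}t_\nu)-G(\gamma^{-a}t_1)|\leq(2+4M)\lambda^F,\qquad\nu=1,\dots,s,
\]
which contradicts Lemma~\ref{lem:transversal}.
\end{proof}

\begin{thm}\label{thm:zero}
If $\gamma$ is rational and $\cF$ satisfies {\rm(A)} and {\rm(R)}, then $\kappa(\cF)=0$.
\end{thm}

\begin{proof}
We compute the entropy of a random high cell in two ways. Read from coarse to fine, a tree of maximal growth must branch almost everywhere. Read from fine to coarse, Lemma~\ref{lem:rigid} leaves few choices wherever the tree branches.

Put $\alpha=\kappa(\cF)\log\gamma$ and $s_1=s(\lceil\ell\rceil+1)$. Fix integers $L,T\geq1$, choose $F\geq\max\{L,T\}$ according to Lemma~\ref{lem:rigid} with $\eta=\gamma^{-L}$, and let $n>2F$. Take $h\in\cF$ and a cell $I_{k,j_0}$ with $N(n)$ high descendants of generation $n$. Let $\cT$ be the tree formed by these descendants and their ancestors up to $I_{k,j_0}$. Choose one of the $N(n)$ leaves uniformly at random, and let $I_{k+i,j_i}$, $0\leq i\leq n$, be the path leading to it.

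We encode the path by its digits in the rational base $b/q$, cf.~\cite{AFS},
\[
e_i=qj_i-bj_{i-1}\in\{0,\dots,b-1\},\qquad 1\leq i\leq n.
\]
The digits $e_1,\dots,e_i$ determine $j_i$. By \eqref{eq:kappa}, their Shannon entropy satisfies
\begin{equation}\label{eq:total}
\Ent(e_1,\dots,e_n)=\log N(n)\geq\alpha n.
\end{equation}
We need two arithmetic facts. First, $e_{i+1},\dots,e_{i+F}$ determine $j_i$ modulo $q^F$. Indeed, $b$ is invertible modulo $q^F$, and
\[
q^Fj_{i+F}=b^Fj_i+\sum_{l=1}^Fb^{F-l}q^{l-1}e_{i+l}.
\]
Second, $j_i$ modulo $b^T$ determines $e_{i-T+1},\dots,e_i$. Indeed, it determines $e_i$, which is the residue of $qj_i$ modulo $b$, and it determines $j_{i-1}=(qj_i-e_i)/b$ modulo $b^{T-1}$.

For $F\leq i\leq n-F$, define the pattern
\[
\Pi_i=\big\{\gamma^{-L}j-j_i\;\big|\;I_{k+i+L,j}\in\cT\text{ is a descendant of }I_{k+i,j_i}\big\}.
\]
It is a subset of $[0,\ell]\cap b^{-L}\Z$. So it takes at most $V_L$ values, where $V_L$ depends only on $L$ and $\gamma$. The descendants in question are high in $I_{k+i,j_i}$, so that $\#\Pi_i\leq N(L)$. Let $\beta_i$ be the probability that $\#\Pi_i\leq s_1$. Given $e_1,\dots,e_i$, the next $L$ digits take $\#\Pi_i$ values. Hence
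\begin{equation}\label{eq:forward}
\Ent(e_{i+1},\dots,e_{i+L}\mid e_1,\dots,e_i)\leq(1-\beta_i)\log N(L)+\log s_1.
\end{equation}

Every cell of $\cT$ contains a leaf. For each $t\in\Pi_i$, the interval $[t,t+\ell\gamma^{-L}]$ therefore contains a point where $f_{k+i,j_i}\geq-\lambda^{n-i}\geq-\lambda^F$. The elements of $\Pi_i$ differ by multiples of $\gamma^{-L}$. So if $\#\Pi_i>s_1$, then $s$ of these intervals have mutual distances at least $\gamma^{-L}$. By Lemma~\ref{lem:rigid}, two cells of level $k+i$ in $\cT$ that share such a pattern, and whose indices agree modulo $q^F$, have indices that agree modulo $b^T$. On the event $\#\Pi_i>s_1$, the digits $e_{i-T+1},\dots,e_i$ are thus determined by $\Pi_i$ and $e_{i+1},\dots,e_n$. It follows that
\begin{equation}\label{eq:backward}
\Ent(e_{i-T+1},\dots,e_i\mid e_{i+1},\dots,e_n)\leq\log V_L+\beta_iT\log b.
\end{equation}

By the chain rule, the left-hand side of \eqref{eq:forward} is a sum of $L$ consecutive terms $\Ent(e_l\mid e_1,\dots,e_{l-1})$. These $n$ terms lie in $[0,\log b]$ and add up to \eqref{eq:total}. Summation over $F\leq i\leq n-F$ thus gives at least $L(\alpha n-2F\log b)$. In the same way, the left-hand sides of \eqref{eq:backward} add up to at least $T(\alpha n-2F\log b)$. With $\beta=\frac1n\sum_{i=F}^{n-F}\beta_i$ and $\alpha_n=\alpha-\frac{2F}{n}\log b$, we obtain
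\[
L\alpha_n\leq(1-\beta)\log N(L)+\log s_1,\qquad T\alpha_n\leq\log V_L+\beta T\log b.
\]
Eliminating $\beta$ yields
\[
L\alpha_n\leq\Big(1-\frac{\alpha_n-T^{-1}\log V_L}{\log b}\Big)\log N(L)+\log s_1.
\]
We let $n\to\infty$ and then $T\to\infty$. Finally, we divide by $L$ and let $L\to\infty$. The result is $\alpha\leq(1-\alpha/\log b)\,\alpha$, and so $\alpha=0$.
\end{proof}

\subsection{Large ratios}
For large $\gamma$, rational or not, a direct argument is available.

\begin{prop}\label{prop:large}
Let $\cF$ be the family of all Weierstrass profiles with parameters $\gamma,H$, and assume $\gamma^{\min\{H,1-H\}}\geq100$. Then $\kappa(\cF)\leq\log75/\log\gamma<H$.
\end{prop}

\begin{proof}
Note that $\gamma\geq10^4$ and $\ell<1.01$. On a given cell, write $f_{k,j}=S+Z+\mathrm{const}$, where
\[
S(t)=\sum_{i=-k}^{0}\lambda^i\cos\big(2\pi(\gamma^it+\phi_i)\big),\qquad
Z(t)=\sum_{i=1}^\infty\lambda^i\cos\big(2\pi(\gamma^it+\phi_i)\big)
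\]
with suitable phases $\phi_i$. The terms with $i<0$ contribute at most $2\pi/99$ to $S'$ and at most $4\pi^2/99$ to $S''$. Hence $|S''|\leq40$. Moreover, $|S'(t)|\leq1$ implies $|\sin(2\pi(t+\phi_0))|<1/2$. The latter condition defines at most three intervals in $[0,\ell]$, and $|S''|\geq30$ on each of them.

We have $Z\leq Z^*:=\lambda/(1-\lambda)\leq1/99$. Starting from any $t_0$, choose successively a maximum point $t_i$ of the $i$-th cosine in $Z$ with $|t_i-t_{i-1}|\leq\gamma^{-i}/2$. The limit $t'$ satisfies $|t'-t_i|\leq\gamma^{-i-1}$ for all $i\geq0$. Thus each closed interval of length $2/\gamma$ contains a point $t'$ with
\[
Z(t')\geq(1-2\pi^2\gamma^{-2})Z^*\geq Z^*-\gamma^{-2}.
\]

Now let $t\in[3/\gamma,\ell-3/\gamma]$ and $f_{k,j}(t)\geq-\gamma^{-2}$. Choose such a point $t'$ with $1/\gamma\leq|t'-t|\leq3/\gamma$ and $S'(t)(t'-t)\geq0$. Taylor's formula gives
\[
0\geq f_{k,j}(t')\geq|S'(t)|\gamma^{-1}-(1+180+1)\gamma^{-2},
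\]
so that $|S'(t)|\leq182/\gamma$. Including the two end intervals, the set $\{f_{k,j}\geq-\gamma^{-2}\}$ is therefore contained in five intervals of length $13/\gamma$. In the variable $t$, the children of the cell have length $\ell/\gamma$ and spacing $1/\gamma$. Hence at most $75$ of them meet this set.

Consider the tree of ancestors of the high descendants of generation $n$ of some cell. If $n-i\geq2/H$, then $\lambda^{n-i}\leq\gamma^{-2}$, and so each vertex of generation $i$ has at most $75$ children in this tree. This proves $N(n)\leq75^n(\gamma+1)^{2/H}$.
\end{proof}

\section{Weierstrass profiles and surfaces}\label{sec:applications}

\subsection{The Weierstrass profile}
Let $\cG$ be the set of all $(\gamma,H)\in(1,\infty)\times(0,1)$ for which the profiles \eqref{eq:W} have sparse summits, with parameters $\varepsilon,R_0,\rho,\tau$ that do not depend on the phases.

\begin{lem}\label{lem:open}
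The set $\cG$ is open.
\end{lem}

\begin{proof}
Let $(\gamma,H)\in\cG$, and let $h_*$ be a Weierstrass profile with parameters $(\gamma_*,H_*)$ close to $(\gamma,H)$. Given $x_0$ and $r\in(0,1]$, write $r=a\gamma_*^{-k}$ with $k\geq0$ and $1/\gamma_*<a\leq1$. For suitable phases $\phi_i$,
\[
\frac{h_*(x_0+rx)-h_*(x_0)}{r^{H_*}}=a^{-H_*}\sum_{i=-k}^\infty\gamma_*^{-iH_*}\Big(\cos\big(2\pi(\gamma_*^iax+\phi_i)\big)-\cos(2\pi\phi_i)\Big).
\]
For $|x|\leq R_0$, the $i$-th term is bounded by $C\min\{\gamma_*^{-iH_*},\gamma_*^{i(1-H_*)}\}$. So the right-hand side is continuous in $(\gamma_*,H_*)$ at $(\gamma,H)$, uniformly with respect to such $x$, to $k$, to the phases, and to $a\in[1/(2\gamma),1]$.

Its value at $(\gamma,H)$ is the corresponding rescaling, with center $0$ and radius $a\gamma^{-k}\leq1$, of a Weierstrass profile $h$ with parameters $(\gamma,H)$. If the two functions differ by at most $\tau/4$, the rescaled summit set of $h_*$ with tolerance $\tau/2$ is contained in that of $h$ with tolerance $\tau$. It is then covered by at most $\rho^{\varepsilon-H}$ balls of radius $\rho$. For $H_*\geq H-\varepsilon/2$, this number is at most $\rho^{\varepsilon/2-H_*}$.
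\end{proof}

We can now prove the predictions \eqref{eq:prediction}.

\begin{thm}\label{thm:W}
Let $D\in(1,2)$ and $H=2-D$. There is an open set of ratios, containing every rational $\gamma>1$ and every $\gamma$ with $\gamma^{\min\{H,1-H\}}\geq100$, for which the following holds. There are $c,C,\varepsilon>0$, depending only on $\gamma$ and $D$, such that for the profile \eqref{eq:W} with arbitrary phases:
\begin{enumerate}
\item[(a)] For every load $P>0$, the contact set $\Gamma$ has Hausdorff dimension $2-D$, and
\[
c\,\cH^{2-D}(\Gamma\cap E)\leq p(E)\leq C\,\cH^{2-D}(\Gamma\cap E)
\]
for every Borel set $E\subset\R$. If $E$ is compact and $p(E)>0$, then $\Gamma\cap E$ also has box dimension $2-D$.
\item[(b)] For every $K\in\N_0$ and every load $P\geq\gamma^{-\varepsilon K}$,
\[
c\min\{1,P\gamma^{(1-D)K}\}\leq A_K^-\leq A_K^+\leq C\min\{1,P\gamma^{(1-D)K}\}.
\]
\end{enumerate}
For rational $\gamma$, any $\varepsilon<2-D$ is admissible, with constants that also depend on $\varepsilon$.
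\end{thm}

\begin{proof}
The family $\cF$ of all profiles \eqref{eq:W} with given $\gamma,H$ is invariant under translations. It satisfies (A), and it satisfies (R) with $m=1$, $c_0=1/2$, and $k_0=0$. Hence $\kappa(\cF)=0$ for rational $\gamma$ by Theorem~\ref{thm:zero}. For the stated large ratios, $\kappa(\cF)<H$ by Proposition~\ref{prop:large}. In both cases, Lemma~\ref{lem:lines} with $v=1$ shows that $(\gamma,H)\in\cG$, with any gain $\varepsilon<H-\kappa(\cF)$. The set $\{\gamma\mid(\gamma,H)\in\cG\}$ is open by Lemma~\ref{lem:open}, and Theorem~\ref{thm:main} applies to each of its members.
\end{proof}

\begin{rem}
For the remaining irrational ratios, we have proved only the lower bounds of Proposition~\ref{prop:lower}. Rationality is used in Theorem~\ref{thm:zero}, but not in Section~\ref{sec:contact}. Hence Theorem~\ref{thm:main} gives the upper bounds for any further profile for which Definition~\ref{def:sparse} can be verified, for instance by an estimate of the kind in \cite[Lemma~7.2]{Dim}.
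\end{rem}

\subsection{Analytic generators}
The following result is a counterpart, for contact sets, of the dichotomy for graphs in \cite{RenShen}.

\begin{thm}\label{thm:dichotomy}
Let $\gamma>1$ be rational, $H\in(0,1)$, and let $h$ be as in Example~\ref{ex:analytic}. Then either $h$ is real analytic, or the conclusions of Theorem~\ref{thm:main} hold with $\sigma=H$ and any $\varepsilon<H$.
\end{thm}

\begin{proof}
The coefficients $\hat g$ vanish outside $\Z$ and decay exponentially. For $\xi\neq0$, the series
\[
\chi(\xi)=\sum_{i\in\Z}\lambda^i\,\hat g(\gamma^{-i}\xi)
\]
therefore converges absolutely. It satisfies $\chi(\gamma\xi)=\lambda\chi(\xi)$ and $\chi(-\xi)=\overline{\chi(\xi)}$.

Suppose that $\chi(m)\neq0$ for some integer $m\geq1$. Then
\[
\lambda^{-k}\hat h(m\gamma^k)=\sum_{i\geq-k}\lambda^i\,\hat g(\gamma^{-i}m)\to\chi(m)\qquad\text{as }k\to\infty.
\]
So the translates of $h$ form a family with properties (A) and (R). The second alternative follows from Theorem~\ref{thm:zero}, Lemma~\ref{lem:lines}, and Theorem~\ref{thm:main}.

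Otherwise, $\chi$ vanishes identically. The function $\psi(x)=-\sum_{k\geq1}(\lambda\gamma)^{-k}g'(\gamma^{-k}x)$ is real analytic, and
\[
\hat\psi(\xi)=-2\pi\mathrm{i}\xi\sum_{k\geq1}\lambda^{-k}\hat g(\gamma^k\xi)=2\pi\mathrm{i}\xi\,\hat h(\xi)\quad\text{for }\xi\neq0,\qquad\hat\psi(0)=0.
\]
Both $h$ and $\psi$ are sums of absolutely convergent Bohr series. Hence $h'=\psi$, and $h$ is real analytic.
\end{proof}

\subsection{Weierstrass surfaces}

\begin{thm}\label{thm:surface}
Let $\gamma>1$ be rational, $H\in(0,1)$, and let $h$ be as in Example~\ref{ex:surface}. Then the conclusions of Theorem~\ref{thm:main} hold with any $\varepsilon<H$, and the constants do not depend on the phases. In particular, the contact set has Hausdorff dimension $d-1+H$ for every load.
\end{thm}

\begin{proof}
Consider the vectors $v\in\R^d$ for which all products $m_\nu\cdot v$ are nonzero and $|m_\nu\cdot v|/|m_1\cdot v|\notin\gamma^\Z$ for $\nu\geq2$. They form an open cone. As the $m_\nu$ are pairwise non-parallel, its complement is a countable union of hyperplanes. So the cone is nonempty and contains some $v\in\Z^d$.

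The restrictions $t\mapsto h(x+tv)$ are profiles with the $1$-periodic generators $t\mapsto g_k(\gamma^kx+tv)$. They satisfy (A), uniformly in $x$ and in the phases. With $m=|m_1\cdot v|$, the frequency $m\gamma^k$ occurs only in the term with indices $k$ and $\nu=1$. Hence (R) holds with $c_0=|a_1|/2$ and $k_0=0$. It remains to apply Theorem~\ref{thm:zero}, Lemma~\ref{lem:lines}, and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
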